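# Short proofs of the Krusche–Tiskin bounds for semi-local string comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krusche and Tiskin gave algorithms for the semi-local comparison of two strings of length $n$ in time $O(n\sqrt r)$ and in time $O(np)$. Here $r$ is the number of matching pairs of positions, and $p$ is the length of a longest common subsequence (LCS). We give short proofs of both bounds that assume only the textbook LCS recurrence. The first rests on the fact that a certain minimum never decreases, and the second on a telescoping sum. The algorithms are non-recursive and use only arrays and lists.

## 1. Introduction

### The problem and the theorem

Let $x=x_1\dots x_m$ and $y=y_1\dots y_n$ be nonempty strings. In the grid with $m$ rows and $n$ columns, cell $(i,j)$ is a *match* if $x_i=y_j$. Let $r$ be the number of matches, and let $p=\operatorname{lcs}(x,y)$ be the LCS length.

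Pad $y$ on both sides: for $j\le0$ and for $j>n$, let $y_j$ be a wildcard that matches every letter. For $0\le i\le m$ and all integers $s,j$, put

$$
D_s(i,j)=\begin{cases}\operatorname{lcs}(x_1\dots x_i,\;y_{s+1}\dots y_j)&\text{if } j\ge s,\\ j-s&\text{if } j<s.\end{cases}
$$

The *highest-score matrix* is $A(s,j)=D_s(m,j)$. It encodes the LCS length of each string against every substring of the other, and of every prefix of each string against every suffix of the other.

A point $(s-\frac12,j-\frac12)$ is *critical* if

$$
A(s,j-1)+1=A(s-1,j-1)=A(s,j)=A(s-1,j).
$$

As we verify in Section 2, there is exactly one critical point for each $j$, and the $m+n$ points with $1\le j\le m+n$ determine $A$. They form the *implicit highest-score matrix*. *Semi-local string comparison* is the problem of computing them.

As in [5], we assume that the strings have been preprocessed into *match lists*: for each row, the increasing list of columns in which it has a match. Rows with the same letter share a list. The lists are obtained by sorting the letters. We work on the usual RAM.

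**Theorem.** *Given the match lists, the implicit highest-score matrix can be computed deterministically in $O(m+n)$ space and within either of the time bounds*

- **(a)** $O(m+n+\sqrt{mnr})$;
- **(b)** $O((m+n)(p+1))$.

For $m=n$ and $r\ge1$ these are the two main results of Krusche and Tiskin [5]: the bound $O(n\sqrt r)$ of their Section 4 and the bound $O(np)$ of their Section 6. When $r=0$, linear time is still needed to write the output.

### Previous work

The $O(mn)$ "seaweed" algorithm is due to Schmidt [7], Alves, Cáceres and Song [1], and Tiskin [8]. Krusche and Tiskin [5] view it as a comparator network, and quote its correctness from that work.

- For (a), they use a greedy routing procedure for match-free rectangles, inside a quadtree recursion that carries the sorting permutations of both substrings and of the network values. The routing procedure is incorrect as printed in the arXiv version (see Section 5).
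- For (b), they prove by a case analysis that "stray" values in a 0/1 network trace the contours of the LCS table. They then find the dominant matches with the Apostolico–Guerra algorithm [2], reconstruct the contours, and route values along and between them.

Landau, Myers and Ziv-Ukelson [6] had earlier obtained time $O(np)$, apart from alphabet preprocessing, for the closely related consecutive suffix alignment problem.

Tiskin [9] later showed how to multiply implicit unit-Monge matrices in time $O(n\log n)$. Gawrychowski, Gorbachev and Kociumaka [3] gave a more elementary and more general treatment. Divide and conquer on top of this multiplication is faster than (a) on sparse inputs; for permutations it takes time $O(n\log^2n)$. That route needs Monge matrix theory and two nested recursions.

There is also a relevant piece of programming-contest folklore. The standard solution of the problem "Sushi" [4] passes values through a block of comparators using one heap, and recovers the block's contents using a second, symmetric heap. Applied to longest increasing subsequences of subarrays, this gives time $O(n^{3/2}\log n)$, a logarithmic factor more than (a). Lemma 2 borrows the idea of these two symmetric passes.

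### What is new

The contribution is the two proofs. We claim no speed record.

- For (a), the minimum of the set that a heap would store never decreases in a match-free rectangle, so one forward-moving pointer replaces the heap. A single partition into equal blocks then suffices. There is no routing rule, quadtree or matrix multiplication.
- For (b), we run the quadratic algorithm and skip cells that visibly do nothing. One telescoping sum counts the remaining cells. There is no contour theorem, no computation of dominant matches, and no auxiliary LCS algorithm.

Section 2 proves the known correctness of the network directly, so no cited result is used in the proofs. Sections 3 and 4 are independent of each other.

## 2. The network

Send the label $j$ into the top of column $j$, and the label $1-i$ into the left end of row $i$. A cell that receives $u$ from the left and $v$ from above acts as follows.

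> **Match:** $u$ goes down and $v$ goes right.
>
> **Mismatch:** $\max(u,v)$ goes down and $\min(u,v)$ goes right.

This is the rule of [1, 5]. Let $V(i,j)$ and $H(i,j)$ be the labels leaving cell $(i,j)$ downwards and rightwards, with $V(0,j)=j$ and $H(i,0)=1-i$. In this section only, continue the network through the wildcard columns $j>n$, where every cell is a match. Write $[P]$ for $1$ if $P$ holds and $0$ otherwise.

**Lemma 1.** *For every integer $s$,*

$$
\begin{aligned}
D_s(i,j)-D_s(i,j-1)&=[V(i,j)\le s]&&(0\le i\le m,\ j\ge1),\\
D_s(i,j)-D_s(i-1,j)&=[H(i,j)>s]&&(1\le i\le m,\ j\ge0).
\end{aligned}
$$

*Proof.* On the boundary this follows from $D_s(0,j)=\min(0,j-s)$ and $D_s(i,0)=\min(i,-s)$. For $i,j\ge1$ we have

$$
D_s(i,j)=\max\{D_s(i-1,j),\ D_s(i,j-1),\ D_s(i-1,j-1)+[\text{match}]\}.
$$

This is the LCS recurrence when $j>s$, and is immediate from the definition when $j\le s$.

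Let cell $(i,j)$ receive $u$ from the left and $v$ from above. By induction on $i+j$,

$$
\delta:=D_s(i,j)-D_s(i-1,j-1)=\max\{[v\le s],\ [u>s],\ [\text{match}]\},\tag{1}
$$

and the two differences in the lemma equal $\delta-[u>s]$ and $\delta-[v\le s]$. At a match these are $[u\le s]$ and $[v>s]$. At a mismatch they are $[\max(u,v)\le s]$ and $[\min(u,v)>s]$. Both cases agree with the rule. ∎

Let $\pi(1),\dots,\pi(m+n)$ be the outputs of the $m\times n$ grid, read along the bottom from left to right and then up the right side. For all other integers $j$, put $\pi(j)=j-m$.

**Corollary.** *The point $(s-\frac12,j-\frac12)$ is critical if and only if $\pi(j)=s$. Moreover, $\pi$ determines $A$.*

*Proof.* In the wildcard columns every label turns at every cell, and so travels diagonally. Hence $V(m,j)=\pi(j)$ for all $j\ge1$, and Lemma 1 gives

$$
A(s,j)-A(s,j-1)=[\pi(j)\le s].\tag{2}
$$

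This also holds for $j\le0$, where $A(s,j)=\min(m,j-s)$. Together with $A(s,s)=0$, it determines $A$.

At a critical point, the difference (2) is $1$ for $s$ and $0$ for $s-1$, so $\pi(j)=s$. Conversely, suppose $\pi(j)=s$. Lowering $s$ by one raises $A$ by $0$ or $1$, so (2) gives

$$
A(s,j)\le A(s-1,j)=A(s-1,j-1)\le A(s,j-1)+1=A(s,j).
$$

Equality holds throughout, and the point is critical. ∎

It remains to compute the outputs of the $m\times n$ grid quickly.

## 3. Proof of (a)

**Lemma 2.** *If a rectangle contains no match and its inputs are distinct integers in $\{1,\dots,N\}$, then its outputs can be computed in time $O(N)$.*

*Proof.* Every cell passes its smaller input to the right. So each row emits on the right the smallest of all labels entering it, and sends the others down. To find the right outputs, we therefore need only the *set* $S$ of labels travelling down, and not their positions.

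Initially $S$ is the set of top inputs. Take the rows in order, and let $u$ be the left input of the current row.

> If $u<\min S$, output $u$. Otherwise output $\min S$, and replace it in $S$ by $u$.

In neither case does $\min S$ decrease. So store $S$ as a Boolean array of length $N$, and track its minimum with a pointer that only moves forward. There are at most $N$ rows, so this takes time $O(N)$.

The rule is unchanged if we transpose the grid and reverse the order of the labels. Hence the same procedure, run over the columns with maxima in place of minima, gives the bottom outputs. ∎

Fix an integer $w$ with $1\le w\le\min(m,n)$. Cut the grid into $\lceil m/w\rceil\lceil n/w\rceil\le4mn/w^2$ blocks with sides at most $w$. Evaluate the blocks in reading order.

The labels on each side of a block are handed on together with a sorted copy. On the top and left boundaries of the grid the labels are consecutive integers, so these copies are known. A forward-moving cursor in each row's match list locates the matches of the current block.

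A block with $t$ matches is evaluated in three steps.

1. Merge the two sorted copies of its inputs. Using a table indexed by label, replace each input by its rank, which is at most $2w$. The rule depends only on relative order, so the labels follow the same routes.
2. Go down the block. Evaluate cell by cell each of the at most $t$ rows that contain a match. The other rows form at most $t+1$ match-free rectangles; evaluate each by Lemma 2 when it is reached.
3. Restore the original labels. Split the merged list according to the side on which each label left. This gives the sorted copies for the bottom and right sides.

Steps 1 and 3 take time $O(w)$, as does each of the at most $2t+1$ pieces in step 2. So the block costs $O((t+1)w)$. Summing over the blocks gives

$$
O(mn/w+rw).
$$

Take $w=\min\{m,\ n,\ \lceil\sqrt{mn/(r+1)}\,\rceil\}$. Then $mn/w\le m+n+\sqrt{mn(r+1)}$. Also $rw\le\sqrt{mnr}+r\le2\sqrt{mnr}$, because $r\le mn$. The time is therefore $O(m+n+\sqrt{mnr})$.

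We store only the $m+n$ current labels, their sorted copies, the cursors and a few tables of linear size. This proves (a). ∎

## 4. Proof of (b)

Call a cell *idle* if it is a mismatch whose left input $u$ and top input $v$ satisfy $u\le0<v$. Both labels pass straight through an idle cell. Call all other cells *active*.

**There are few active cells.** Equation (1) with $s=0$ says exactly that

$$
D_0(i,j)-D_0(i-1,j-1)=[\text{cell }(i,j)\text{ is active}].
$$

Sum this along a diagonal. (Monotonicity along diagonals is a classical tool; compare Ukkonen [10].) The sum telescopes, and $0\le D_0\le p$ on the grid. So each of the $m+n-1$ diagonals contains at most $p$ active cells.

**The idle cells can be skipped.** Evaluate the grid row by row. An array holds the label travelling down each column, and a variable $u$ holds the label travelling along the current row. An idle cell changes neither. Also keep the increasing list $Z$ of columns whose current label is at most $0$. Initially $Z$ is empty.

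To process row $i$, merge $Z$ with the row's match list into a list $C$ without repetitions. A cell of this row is active exactly when its column is in $C$ or its left input is positive. Start to the left of column $1$ with $u=1-i\le0$, and repeat the following step until there is no column to move to.

> If $u>0$, move one column to the right. Otherwise jump to the next column in $C$. Evaluate the cell reached.

This visits exactly the active cells of the row. Every column of the old $Z$ is visited. So the new $Z$ consists of the visited columns whose new label is at most $0$, and we record these in order as we go.

Every column of $C$ gives an active cell. The row therefore costs $O(1)$ plus $O(1)$ per active cell, including the merge and the scan of $C$. With initialisation, the total time is $O(m+n+(m+n)p)$, and the space is $O(m+n)$. This proves (b). ∎

## 5. Two remarks

**The rectangle procedure of [5].** Theorem 2 of [5] states that a match-free rectangle can be evaluated in linear time once the sorting permutation of its inputs is known. The statement is true: replace the inputs by their ranks and apply Lemma 2. However, the procedure given for it, Algorithm 1 in the arXiv version, can return a wrong answer.

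In the notation of [5], take $m'=n'=2$. The network compares wires $(2,3)$, then $(1,2)$ and $(3,4)$, then $(2,3)$, moving larger values to lower-numbered wires. On input $(1,4,3,2)$ it outputs $(4,3,1,2)$.

In Algorithm 1 the sorting permutation is $L=(2,3,4,1)$, and the test $L[k]<\beta+m'$ succeeds at every step, with $\beta=k$. So the algorithm returns $(4,3,2,1)$. This is not a matter of comparator orientation, since the network has no route from wire $1$ to wire $4$.

**Run-length encoded strings.** The remaining semi-local bound of [5] also follows from Section 3. Suppose $x$ and $y$ consist of $\bar m$ and $\bar n$ runs of equal letters, and cut the grid at the run boundaries. Each $a\times b$ block either has no matches, so that Lemma 2 applies after ranking, or has only matches, so that all labels travel diagonally. Including steps 1 and 3, the block costs $O(a+b)$. The total time is $O(m\bar n+\bar mn)$.

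## References

1. C. E. R. Alves, E. N. Cáceres and S. W. Song. An all-substrings common subsequence algorithm. *Discrete Applied Mathematics* 156 (2008), 1025–1035.
2. A. Apostolico and C. Guerra. The longest common subsequence problem revisited. *Algorithmica* 2 (1987), 315–336.
3. P. Gawrychowski, E. Gorbachev and T. Kociumaka. Core-sparse Monge matrix multiplication: improved algorithm and applications. *ESA 2025*; arXiv:2408.04613.
4. Japanese Olympiad in Informatics, Spring Training Camp 2016. Problem "Sushi".
5. P. Krusche and A. Tiskin. String comparison by transposition networks. arXiv:0903.3579 (2009).
6. G. M. Landau, E. Myers and M. Ziv-Ukelson. Two algorithms for LCS consecutive suffix alignment. *Journal of Computer and System Sciences* 73 (2007), 1095–1117.
7. J. P. Schmidt. All highest scoring paths in weighted grid graphs and their application to finding all approximate repeats in strings. *SIAM Journal on Computing* 27 (1998), 972–992.
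8. A. Tiskin. Semi-local string comparison: algorithmic techniques and applications. arXiv:0707.3619.
9. A. Tiskin. Fast distance multiplication of unit-Monge matrices. *SODA 2010*; *Algorithmica* 71 (2015), 859–888.
10. E. Ukkonen. Algorithms for approximate string matching. *Information and Control* 64 (1985), 100–118.
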